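\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\br}{{\bf r}}
\newcommand{\bL}{{\bf L}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Cross vortices in binary Bose-Einstein condensates:
Perpetual precession and the law of nutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that two non-coaxial vortices, one in each component of a weakly
interacting miscible condensate in a spherical harmonic trap, precess forever.
This holds for the full three-dimensional Gross-Pitaevskii equations, for any
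population ratio and any initial angle up to $\pi/2$, and it survives
perturbations of odd parity. For equal populations the periods of precession and
nutation are obtained as elliptic integrals, valid for exponentially long times.
Stationary cross vortices with exactly straight and orthogonal lines are
constructed for every number of atoms. The role of parity depends on the
inter-species coupling. If the coupling is weak, precession at acute angles
withstands arbitrary small perturbations for exponentially long times. If it is
half of the intra-species coupling, even perturbations destabilize the weakly
nonlinear stationary cross vortex.
\end{abstract}

\maketitle

A vortex line in a trapped Bose-Einstein condensate (BEC) is seldom at rest,
because the inhomogeneous background makes it bend and
precess~\cite{Fetter,SvFetter}. In three dimensions (3D) this motion is known
mainly from formal expansions and simulations. Derivations from the
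Gross-Pitaevskii (GP) equation with controlled errors are available in special
regimes, such as nearly parallel filaments on a finite interval of the slow
time~\cite{JS}.

Mixtures, in which condensate vortices were first observed~\cite{Matthews}, allow
each component to carry its own vortex lines~\cite{KTU}. They support many 3D
patterns~\cite{Boulle} and have instabilities of their own~\cite{Skryabin}.
Driben, Konotop, and Meier~\cite{DKM} discovered numerically that two tilted
vortices, one per component, precess and nutate like a top after the interactions
are suddenly switched on. They named these objects {\em cross vortices}, computed
stationary ones, fitted the periods, and proposed a qualitative mechanical
picture. Together with Malomed they then introduced a six-mode Galerkin truncation
for a mixture without self-interaction~\cite{DKMM}. They found several of its
fixed points, none of them a pair of non-coaxial vortices, and integrated it
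numerically. These works leave open how long the precession lasts, what determines
the periods, and why the motion is so robust.

Here we answer these questions for the untruncated GP equations. We construct the
stationary cross vortex at every nonlinearity (statement I below). For weak
nonlinearity we prove that the precession never stops (II), which is our main
result, and we find the motion explicitly (III). The robustness comes from
inversion symmetry. Without this symmetry the stationary cross vortex can be
unstable (IV), although weakly coupled components still precess for exponentially
long times (V).

We use the model and the units of Ref.~\cite{DKM},
\begin{equation}
\label{GPE}
i\partial_t\psi_j=H\psi_j+\left(|\psi_j|^2+\alpha|\psi_{3-j}|^2\right)\psi_j,
\qquad H=-\nabla^2+r^2,\qquad j=1,2,
\end{equation}
in the miscible range $0<\alpha<1$. The norms of the components are written as
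$Nn_j$ with $n_1+n_2=2$, so that $N$ is the mean norm {\em per component}. Putting
$\psi_j=\sqrt N e^{-5it}u_j$, $\rho_j=|u_j|^2$, and $V_j=\rho_j+\alpha\rho_{3-j}$,
we get $i\partial_tu_j=(H-5+NV_j)u_j$. The norms, the total angular momentum
$\bL=\bL_1+\bL_2$ with $\bL_j=-i\int\bar\psi_j(\br\times\nabla)\psi_j\,d\br$, and
the energy
\begin{equation}
\label{energy}
\cE=\langle u,(H-5)u\rangle+NQ(u),\qquad
Q=\frac12\sum_j\int V_j\rho_j\,d\br ,
\end{equation}
are conserved. Solutions are global and bounded in the energy space $\Sigma$, whose
norm is $\|u\|_\Sigma^2=\langle u,Hu\rangle$~\cite{Cazenave}. Below, $C$ denotes
constants independent of $N$ and $t$, and the dot product involves no complex
conjugation.

The levels of $H$ are $3,5,7,\dots$, with alternating parity under $\br\to-\br$.
The level $5$ consists of the modes
$\phi_\ba=\sqrt2\,\pi^{-3/4}(\ba\cdot\br)e^{-r^2/2}$, $\ba\in\mathbb C^3$. Let $\Pi$
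be the projector on this level, and write
\[
u=\Pi u+w,\qquad \Pi u=(\phi_\ba,\phi_\bb).
\]
We define $A=\re(\ba\ba^\dag)$, $\bl_1=2\re\ba\times\im\ba$, and
$d_1=|\ba\cdot\ba|$. In the same way $\bb$ defines $B$, $\bl_2$, and $d_2$.
Choosing the phase of $\ba$ so that $\re\ba\perp\im\ba$, one sees that
\begin{equation}
\label{algebra}
\ell_1^2=|\ba|^4-d_1^2,\qquad A\bl_1=0,\qquad
{\rm spec}\,A=\left\{0,\ \tfrac12(|\ba|^2\pm d_1)\right\}.
\end{equation}
The vector $\bl_1$ is the angular momentum of $\phi_\ba$. If it is nonzero,
$\phi_\ba$ is a unit vortex with a straight line along $\bl_1$. The core is circular
for $d_1=0$ and elliptic otherwise. The initial states of Ref.~\cite{DKM}, which we
denote by $u^\beta$, are pairs of circular vortices with $|\ba|^2=n_1$,
$|\bb|^2=n_2$, and an angle $\beta$ between $\bl_1$ and $\bl_2$.

The integral of a product of four modes equals $g=\frac14(2\pi)^{-3/2}$ times the
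sum of the three pairings of their vectors. Hence
\begin{equation}
\label{K}
Q(\Pi u)=g\left(|\ba|^4+|\bb|^4+\alpha|\ba|^2|\bb|^2+K\right),\qquad
K=\tfrac12(d_1^2+d_2^2)+2\alpha\tr AB .
\end{equation}
For $u^\beta$ the value of $K$ is $K_\beta=\frac12\alpha n_1n_2(1+\cos^2\beta)$.
Neglecting $w$ gives
\begin{equation}
\label{reduced}
i\ba'=(\tr M+2M)\ba,\qquad M=A+\alpha B,
\end{equation}
and the same equation with $\ba\leftrightarrow\bb$. The prime is the derivative with
respect to $\tau=gNt$. This is the truncation of Ref.~\cite{DKMM}, with
self-interaction included. It conserves $|\ba|$, $|\bb|$, $K$, and
$\bl=\bl_1+\bl_2$. Its relation to Eq.~(\ref{GPE}) will be established below.

We begin with stationary states, for which no smallness is needed. Let $X$ denote
the interchange $x\leftrightarrow z$.

{\em (I) For every $N>0$ and $n_1=n_2=1$, Eq.~(\ref{GPE}) has exactly one solution
$\psi_j=\sqrt Ne^{-i\mu t}u_j(\br)$ in $\Sigma$ of the form}
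\begin{equation}
\label{stat}
u_1=p+iq,\qquad u_2=Xu_1,
\end{equation}
{\em where $p/x$ and $q/y$ are positive and even in each coordinate. Thus $u_1$ and
$u_2$ are unit vortices which vanish precisely on the $z$ axis and on the $x$ axis,
respectively.}

To prove this, we minimize $\cE$ over the pairs (\ref{stat}) with real $p,q$ of the
stated parities and $\int(p^2+q^2)d\br=1$. A minimizer exists because $\Sigma$ is
compactly embedded in $L^2\cap L^4$. Taking absolute values in half-spaces, we may
assume $xp\geq0$ and $yq\geq0$. The minimizer is smooth, decays rapidly, and solves
$\cH_1p=\cH_1q=0$, where $\cH_j=H+NV_j-\mu$.

The operator $\cH_1$ is nonnegative on functions odd in $x$. Indeed, if $p\neq0$,
then $p$ is its Dirichlet ground state in $x>0$, and $p/x>0$ by the maximum principle
and Hopf's lemma. If $p=0$, the claim follows from the second variation of $\cE$
along that ground state, which is even in $y$ and $z$. For the same reason $\cH_1$,
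and hence $\cH_2=X\cH_1X$, is nonnegative on functions odd in $y$.

It remains to show that neither $p$ nor $q$ vanishes identically. We apply
$D=x\partial_y-y\partial_x$ to $\cH_ju_j=0$ and take the scalar product with $Du_j$:
\begin{equation}
\label{rot}
\sum_j\langle Du_j,\cH_jDu_j\rangle=-\frac N2\int
\left[(D\rho_1)^2+(D\rho_2)^2+2\alpha D\rho_1D\rho_2\right]d\br .
\end{equation}
If $q=0$, both $Du_j$ are odd in $y$, so the left side is nonnegative. If $p=0$, then
\[
0\leq\langle Xq,\cH_1Xq\rangle=N\int(V_1-V_2)\rho_2\,d\br
=-\frac N2(1-\alpha)\int(\rho_1-\rho_2)^2d\br .
\]
Thus $\cH_1=\cH_2$, and the left side of (\ref{rot}) is again nonnegative because
both $Du_j$ are now odd in $x$. In either case $D\rho_1=0$. But $\rho_1$ vanishes on a
plane containing the $z$ axis, so $\rho_1\equiv0$, which is a contradiction.

Uniqueness follows by the usual convexity argument. For two solutions $u,\tilde u$
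of the stated form,
\[
0\leq\sum_j\left[\langle\tilde u_j,\cH_j\tilde u_j\rangle
+\langle u_j,\tilde\cH_ju_j\rangle\right]
=-N\sum_j\int(V_j-\tilde V_j)(\rho_j-\tilde\rho_j)\,d\br\leq0 .
\]
Hence $\tilde p\propto p$, $\tilde q\propto q$, and $\tilde\rho_j=\rho_j$, which
gives $\tilde u=u$.

The linear limit of this family is easily found. For odd $u$ the remainder $w$
contains only the levels $9,13,\dots$, so that
\begin{equation}
\label{gap}
\langle u,(H-5)u\rangle\geq\tfrac49\|w\|_\Sigma^2 .
\end{equation}
Therefore $w\to0$ as $N\to0$, and the limit minimizes $K$ among the vectors
$\ba=(\cos\theta,i\sin\theta,0)$, $\bb=X\ba$. Here
$K=\cos^22\theta+2\alpha\sin^4\theta$, and we obtain
\begin{equation}
\label{limit}
\ba=\frac{(\sqrt{1+\alpha},\,i,\,0)}{\sqrt{2+\alpha}},\qquad
\mu=5+gN\mu_1+o(N),\qquad \mu_1=\frac{(1+\alpha)(4+\alpha)}{2+\alpha}.
\end{equation}
The family thus bifurcates from {\em elliptic} vortices, rather than from the
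circular ones proposed in Ref.~\cite{DKM}. Two non-coaxial circular vortices cannot
be stationary. If their mutual angle is $\gamma$, Eq.~(\ref{reduced}) gives
\begin{equation}
\label{deform}
|(\ba\cdot\ba)'|=4\alpha|\ba\cdot B\ba|=\alpha n_1n_2\sin^2\gamma .
\end{equation}
This is why the switch-on excites motion of finite amplitude even as $N\to0$.

We now come to the dynamics. Let $\varphi(t)$ be the continuous azimuth of $\bL_1$
about the fixed vector $\bL$.

{\em (II) Fix $\alpha$, $n_{1,2}>0$, and $0<\beta\leq\pi/2$. There are positive
constants $N_0,\delta,c_1,c_2$ with the following property. Let $N<N_0$, and let
$u(0)$ be odd, with $\|\Pi u(0)-u^\beta\|_\Sigma\leq\delta$ and
$\|w(0)\|_\Sigma^2\leq\delta N$. Then for all real $t$}
\begin{equation}
\label{main}
\|w(t)\|_\Sigma^2\leq CN,\qquad |\bL_1\times\bL_2|\geq c_1N^2,\qquad
c_1\leq\varphi(t+1/N)-\varphi(t)\leq c_2 .
\end{equation}

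In words, the state always remains close to a pair of straight vortices, which never
become coaxial and never cease to precess. The proof has three steps. Conservation
laws confine the solution to the vicinity of a compact set. Near this set
Eq.~(\ref{reduced}) is accurate in every time window of length $1/N$, however late.
Finally, every orbit of (\ref{reduced}) in the set precesses in the same direction.

Parity is conserved, and $\cE\leq N[Q(u^\beta)+C\delta]$. Together with (\ref{gap})
and $Q\geq0$ this gives the first bound in (\ref{main}). Since
$Q(u)\geq Q(\Pi u)-C\|w\|_\Sigma$, it also gives
\[
Q(\Pi u)\leq Q(u^\beta)+C\delta+C\|w\|_\Sigma-\frac{4}{9N}\|w\|_\Sigma^2
\leq Q(u^\beta)+C(\delta+N).
\]
The norms and the angular momenta are bounded quadratic forms on $\Sigma$ which do
not couple $\Pi u$ to $w$. In particular, $\bL_j/N=\bl_j+O(N)$. Consequently, for
small $\delta$ and $N$, the pair $(\ba,\bb)$ stays for all times in any prescribed
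neighborhood of the compact set
\[
\cS=\left\{|\ba|^2=n_1,\ \ |\bb|^2=n_2,\ \
\ell^2=n_1^2+n_2^2+2n_1n_2\cos\beta,\ \ K\leq K_\beta\right\}.
\]
This set is invariant under (\ref{reduced}).

For the second step, consider the map $\Phi:u(t)\mapsto u(t+\pi)$. At $N=0$ it is
the identity. On $[0,\pi]$ the oscillator obeys the same Strichartz estimates as a
free particle~\cite{Cazenave}: the Duhamel integral maps $L_t^{8/5}L^{4/3}$
boundedly into $L_t^\infty L^2\cap L_t^{8/3}L^4$, and the linear flow maps $L^2$
into the same space. By H\"older's inequality,
\[
\|f_1f_2f_3\|_{L_t^{8/5}L^{4/3}}\leq C\|f_1\|_{L_t^\infty L^4}
\|f_2\|_{L_t^\infty L^4}\|f_3\|_{L_t^{8/3}L^4}.
\]
We use this with $f_3$ equal to $u_j$, $\nabla u_j$, or $\br u_j$, and with
$\Sigma\subset L^4$. For data in any fixed ball of $\Sigma$ and small $|N|$, the
Duhamel equation is then a contraction. This remains true when $N$ and $\alpha$ are
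complex and $u,\bar u$ are independent variables. Thus $\Phi$ is holomorphic in all
of them. Moreover, $u(t+t')=e^{-it'(H-5)}u(t)+O(N)$ for $0\leq t'\leq\pi$, and
\begin{equation}
\label{map}
\Phi(u)=u-i\pi N\frac{\delta Q_{\rm av}}{\delta\bar u}+O(N^2),\qquad
Q_{\rm av}(u)=\frac1\pi\int_0^\pi Q\big(e^{-it(H-5)}u\big)\,dt ,
\end{equation}
with the errors measured in $\Sigma$. The terms linear in $w$ average to zero, so
\begin{equation}
\label{av}
Q_{\rm av}(u)=Q(\Pi u)+O(\|w\|_\Sigma^2),
\end{equation}
and the same holds for the derivatives with respect to $\ba$ and $\bb$. Since
$\|w\|_\Sigma^2\leq CN$, the projection of (\ref{map}) is an Euler step for
(\ref{reduced}) with step size $\pi gN$ and error $O(N^2)$. By Gronwall's inequality,
{\em starting from any instant}, $(\ba,\bb)$ follows a solution of (\ref{reduced})
with error $O(N)$ during any fixed interval of $\tau$.

For the third step we work on $\cS$. There $\ell^2\geq n_1^2+n_2^2$ and
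$\ell_j\leq n_j$, so neither $\bl_j$ vanishes. If the two were collinear, $A$ and $B$
would act in one plane, and (\ref{algebra}) would give $2\tr AB\geq n_1n_2-d_1d_2$.
This would imply $K\geq\alpha n_1n_2>K_\beta$. Hence $\bl_1\times\bl_2\neq0$ on $\cS$,
which proves the second bound in (\ref{main}).

Apart from a phase rotation, Eq.~(\ref{reduced}) reads $\re\ba'=2M\im\ba$,
$\im\ba'=-2M\re\ba$. For any real vectors $\bv_1,\bv_2$ this yields
$(\bv_1\times\bv_2)\cdot\bl_1'=-4\alpha\,\bv_1\cdot[A,B]\bv_2$. The azimuth of $\bl_1$
about $\bl$ therefore obeys
\begin{equation}
\label{rate}
\varphi'=\ell\,\frac{(\bl_2\times\bl_1)\cdot\bl_1'}{|\bl_1\times\bl_2|^2}
=-4\alpha\ell\,\frac{A\bl_2\cdot B\bl_1}{|\bl_1\times\bl_2|^2}.
\end{equation}
Let $\gamma$ be the angle between $\bl_1$ and $\bl_2$, and $\be_0$ their common unit
normal. Let $\be_j$ be the unit vector along the projection of $\bl_{3-j}$ on the plane
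orthogonal to $\bl_j$. Then $\be_1\cdot\be_2=-\cos\gamma$. With
$A_{ik}=\be_i\cdot A\be_k$ and $B_{ik}=\be_i\cdot B\be_k$, Eq.~(\ref{rate}) becomes
\begin{equation}
\label{rate2}
\varphi'=\frac{4\alpha\ell}{\ell_1\ell_2}
\left(A_{11}B_{22}\cos\gamma-A_{10}B_{20}\right).
\end{equation}
By (\ref{algebra}), the point $(A_{11},A_{10})$ lies on the circle of radius $d_1/2$
centered at $(n_1/2,0)$. Drawing the tangents from the origin, we find $A_{11}>0$ and
$|A_{10}|\leq A_{11}d_1/\ell_1$, with equality only at $A_{11}=\ell_1^2/(2n_1)$. The same
holds for $B$. Since
$2(\bl_1\cdot\bl_2-d_1d_2)=\ell^2-n_1^2-n_2^2+(d_1-d_2)^2$, we arrive at the key
inequality
\begin{equation}
\label{key}
\varphi'\geq\frac{2\alpha\ell A_{11}B_{22}}{\ell_1^2\ell_2^2}
\left[2n_1n_2\cos\beta+(d_1-d_2)^2\right]\geq0 .
\end{equation}
For $\beta<\pi/2$ the rate is strictly positive.

Suppose now that $\beta=\pi/2$ and $\varphi'=0$. Then $d_1=d_2=d$ and
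$\bl_1\cdot\bl_2=d^2$. If $d>0$, both tangency conditions hold. Using
$A_{00}=n_1-A_{11}$, $B_{00}=n_2-B_{22}$, and $A_{10}B_{20}=A_{11}B_{22}\cos\gamma$, we get
\[
\tr AB=A_{00}B_{00}-2A_{10}B_{20}\cos\gamma+A_{11}B_{22}\cos^2\gamma
=\frac{(n_1^2+d^2)(n_2^2+d^2)-d^4}{4n_1n_2}>\frac{n_1n_2}{4}.
\]
This contradicts $K\leq K_{\pi/2}$. So $\varphi'$ vanishes only when both vortices are
circular, and by (\ref{deform}) this happens only at isolated instants.

In all cases, then, every orbit in $\cS$ gains a positive azimuth in the slow time $g$,
which corresponds to $\Delta t=1/N$. By compactness the gain lies between two positive
constants on a neighborhood of $\cS$. By the second step the true gain differs from it
by $O(N)$. This completes the proof of (II).

For equal populations the motion can be found explicitly. Let $n_1=n_2=1$,
$u(0)=u^\beta$, and $\be=\bL/L$. Up to a constant phase, $u_2$ is obtained from $u_1$ by
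the rotation through $\pi$ about $\be$. Both (\ref{GPE}) and (\ref{reduced}) preserve
this relation. We introduce $c$, $s$, $\nu$, and $\bv\perp\be$ by
\[
\bl_1\cdot\be=\sqrt c,\qquad s=|\bl_1\times\be|^2,\qquad
A\be=\tfrac12(1-\nu)\be+\bv .
\]
Under (\ref{reduced}), $c=\cos^2(\beta/2)$ is constant and $\tan^2(\gamma/2)=s/c$.
Initially $\nu=c$ and $s=1-c$. The symmetry means that
$B=A-2(\be\bv^T+\bv\be^T)$.

From (\ref{algebra}) we have $A^2=A-(\ell_1^2-\bl_1\bl_1^T)/4$ and $A\bl_1=0$. These
give $4\bv^2=1-\nu^2-s$ and $2\bv\cdot\bl_1=-\sqrt c\,(1-\nu)$. With
$\chi=2\bv\cdot(\be\times\bl_1)$, and using $\tr AB=\tr A^2-4\bv^2$, we obtain
\begin{equation}
\label{surface}
\chi^2=(1-\nu^2-s)s-c(1-\nu)^2,\qquad
K=1-(1+\alpha)c-(1-\alpha)s+2\alpha\nu^2 .
\end{equation}
Since $|\nu|\leq1$, the first relation implies $\nu\geq2\sqrt c-1>0$. For $s>0$ the
variables $(c,s,\nu,\chi)$ smoothly determine $\bl_1$ and $A\be$, up to a rotation about
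$\be$. Together with $A\bl_1=0$ and $\tr A=1$ they determine $A$, and hence $\ba$ up to
a phase.

Equation (\ref{reduced}) gives $(\be\cdot A\be)'=2M\be\cdot(\bl_1\times\be)$. In
(\ref{rate}) we substitute $A\bl_2=2\sqrt c\,A\be$ and $B\bl_1=2\sqrt c\,B\be$. The
result is
\begin{equation}
\label{motion}
\nu'=2(1-\alpha)\chi,\qquad
\varphi'=2\alpha\sqrt c\left[\frac{2\nu(1-\nu)}{s}-1\right].
\end{equation}
With $\kappa=2\alpha/(1-\alpha)$, the condition $K=K_\beta$ becomes
$s=s_0(\nu)\equiv1-c-\kappa(c^2-\nu^2)$. Then
\begin{equation}
\label{quartic}
\chi^2=F(\nu)\equiv(c-\nu)G(\nu),\qquad
G(\nu)=\kappa(c+\nu)\left[(1-c)^2-(1+\kappa)(c^2-\nu^2)\right]-(c-\nu).
\end{equation}
We have $F(0)\leq\frac14-c<0$, while $G>0$ for $\nu\geq c$. At any zero of $G$ in $(0,c)$
the square bracket is positive, so $dG/d\nu>0$ there. Thus $G$ has exactly one positive
zero $\nu_1$, and it is simple. By (\ref{deform}), $\nu$ is not constant. It is therefore
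an elliptic function of $\tau$ oscillating between $\nu_1$ and $c$. (A similar quadrature
describes spin mixing in a spin-1 condensate~\cite{Zhang}.) The periods of nutation and
precession are
\begin{equation}
\label{periods}
T_{nut}=\frac{1}{(1-\alpha)gN}\int_{\nu_1}^{c}\frac{d\nu}{\sqrt F},\qquad
\frac{T_{nut}}{T_{pr}}=\frac{\alpha\sqrt c}{\pi(1-\alpha)}\int_{\nu_1}^{c}
\left[\frac{2\nu(1-\nu)}{s_0(\nu)}-1\right]\frac{d\nu}{\sqrt F}.
\end{equation}
The angle between the lines oscillates between $\beta$ and
$\gamma_1=2\arctan\sqrt{s_0(\nu_1)/c}$.

{\em (III) Let $n_1=n_2=1$, $u(0)=u^\beta$, and $0<\beta\leq\pi/2$. There is $N_*>0$
such that the following holds for small $N$ and $|t|\leq e^{N_*/N}$. In every window of
length $T_{pr}$, the quantities $\Pi u$ and $\bL_j/N$ are within $O(N)$ of those of the
solution (\ref{motion}), (\ref{quartic}), up to a time shift, a rotation about $\bL$, and
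a phase. In particular,}
\[
\varphi(t)-\varphi(0)=\frac{2\pi t}{T_{pr}}\,[1+O(N)]+O(1).
\]
{\em Moreover, for all real $t$ the angle between $\bL_1$ and $\bL_2$ lies in
$[\gamma_1-o(1),\beta+o(1)]$ as $N\to0$.}

The last assertion follows from the confinement near $\cS$. On the symmetric part of
$\cS$ we have $s_0(\nu)\leq s\leq1-c$, and we need $s\geq s_0(\nu_1)$. This is clear for
$\nu\geq\nu_1$. In general, $\chi^2\geq0$ restricts $s$ to an interval $[s_-,s_+]$, where
$s_-=2c(1-\nu)/[1+\nu+\sqrt{(1+\nu)^2-4c}\,]$ decreases with $\nu$. If $\nu<\nu_1$, then
$s_0(\nu)\leq s_+(\nu)$ and $F<0$ force $s_0<s_-$ on $[\nu,\nu_1)$. Hence
$s\geq s_-(\nu_1)\geq s_0(\nu_1)$.

The first assertion needs more. Energy conservation bounds $K$ only from above, so the
nutation could be damped by the higher levels. To exclude this, we show that any solution
which stays in a fixed ball of $\Sigma$, whether odd or not, satisfies
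\begin{equation}
\label{adiab}
|Q_{\rm av}(u(t))-Q_{\rm av}(u(0))|\leq CN\qquad\mbox{for }|t|\leq e^{N_*/N},
\end{equation}
uniformly in $\alpha\in[0,1]$. Estimates of this kind go back to
Neishtadt~\cite{Neishtadt} and were developed for nonlinear Schr\"odinger equations in
Refs.~\cite{Bambusi,CCMM}. We need (\ref{adiab}) in the 3D energy space, so we give a
proof, based on the discrete averaging of Gelfreich and Vieiro~\cite{GV}.

Define $\Delta_0(u)=u$ and $\Delta_{k+1}=\Delta_k\circ\Phi-\Delta_k$, so that
$\Delta_k=O(N^k)$. Newton's series $\Phi^\theta=\sum_k\binom\theta k\Delta_k$ is a formal
power series in $N$ whose coefficients are polynomials in $\theta$. The group law and the
invariance of the symplectic form $2\im\langle\cdot,\cdot\rangle$ hold for positive
integer $\theta$. They therefore hold, order by order, for all $\theta$. The generator
$\sum_{k\geq1}(-1)^{k-1}\Delta_k/k$ of this formal flow is thus Hamiltonian. By
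Poincar\'e's formula its Hamiltonian is $\sum_{k\geq1}Z_k$, where
\[
Z_k(u)=\frac{(-1)^{k-1}}{k}\int_0^1 2\im\langle\Delta_k(\xi u),u\rangle\,d\xi .
\]
This sum is invariant under $\Phi$ to all orders in $N$. By (\ref{map}),
$Z_1=\pi NQ_{\rm av}+O(N^2)$.

For complex $|N|\leq1/(C_0k)$ with $C_0$ large, the first $k+1$ iterates of a point of the
ball stay in a fixed larger ball. Hence $Z_k$ and $Z_k\circ\Phi$ are holomorphic in $N$
there and bounded by $C2^k$. For the partial sums $Z^{(m)}=Z_1+\dots+Z_m$, the difference
$Z^{(m)}\circ\Phi-Z^{(m)}$ is $O(N^{m+1})$. The Schwarz lemma then gives
\[
|Z_k|\leq C(2C_0kN)^k,\qquad |Z^{(m)}\circ\Phi-Z^{(m)}|\leq C(2C_0mN)^m .
\]
Choose $m=\lfloor1/(2eC_0N)\rfloor$. Then $Z^{(m)}=\pi NQ_{\rm av}+O(N^2)$, and $Z^{(m)}$
changes by at most $Ce^{-m}$ per step. Summing over at most $e^{m/2}$ steps proves
(\ref{adiab}) at multiples of $\pi$. It holds at the intermediate times too, because
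$Q_{\rm av}$ is invariant under the linear flow.

Equations (\ref{main}), (\ref{av}), and (\ref{adiab}) now give $K=K_\beta+O(N)$. Also
$|\ba|=1+O(N)$ and $c=\cos^2(\beta/2)+O(N)$. The zeros $\nu_1$ and $c$ of $F$ are simple, so
the oval $\chi^2=F(\nu)$, $\nu>0$, is a regular level curve. Therefore $\Pi u$ is within
$O(N)$ of a point of the explicit orbit, up to a rotation and a phase. The second step in
the proof of (II) then yields (III).

We can compare these formulas with the simulations of Ref.~\cite{DKM}, where $\alpha=1/2$.
For $\beta=\pi/2$ we have $s_0=2\nu^2$ and
\[
\nu'^2=\left(\tfrac12-\nu\right)(6\nu^3+3\nu^2-1),\qquad
\varphi'=\frac{1-2\nu}{\sqrt2\,\nu},\qquad \tan\frac\gamma2=2\nu ,
\]
with $\nu_1\approx0.42457$. Expanding the regular factors in (\ref{periods}) about the
midpoint of the short interval $[\nu_1,1/2]$ gives
\[
T_{nut}\approx\frac{159}{N},\qquad T_{pr}\approx\frac{3.23\times10^3}{N},\qquad
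\frac{T_{pr}}{T_{nut}}\approx20.3,\qquad\gamma_1\approx80.7^\circ .
\]
The $1/N$ terms of the fits in Ref.~\cite{DKM} are $160/N$ and $2824/N$ (we read $N$ there
as the norm of one component, as in the example of that work). The first agrees with ours
to $1\%$, and the second is $13\%$ lower. The reported period ratios, $25.05$ at $N=25$ and
$21.9$ at $N=10$, decrease toward our limit.

The dependence on the initial angle is explained as well. The initial rate in
(\ref{motion}) is $2\alpha\cos(\beta/2)\cos\beta$. It vanishes at $\beta=\pi/2$, which
accounts for the cusps observed at this angle and for their absence at smaller angles. As
$\beta\to0$ we find $T_{nut}\to\pi/[(1+3\alpha)gN]$ and $T_{pr}\to\pi/(\alpha gN)$. At
$\alpha=1/2$ this precession is about eight times faster than for orthogonal lines.

Finally, we examine the role of parity. For $n_1=n_2=1$ the rearrangement inequality for
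eigenvalues gives $4\tr AB\geq(1-d_1)(1-d_2)$. The resulting lower bound on $K$ is
strictly convex in $(d_1,d_2)$, with its minimum at $d_1=d_2=\alpha/(2+\alpha)$. So the
state (\ref{limit}) is an absolute minimum of $K$, and (\ref{gap}) protects it against odd
perturbations. Even perturbations, however, open the resonant channel $5+5\to3+7$.
Resonances of this type are known to destabilize axisymmetric vortices in
mixtures~\cite{Skryabin}.

{\em (IV) For $\alpha=1/2$ and all sufficiently small $N$, the stationary cross vortex
(I) is linearly unstable. An even mode grows at the rate $gN[\Gamma+o(1)]$, where
$\Gamma\approx0.32$.}

To show this, we add $fe^{-i\omega t}+\bar he^{i\bar\omega t}$ to $u_1$ and subtract its
image under $X$ from $u_2$. With $\sigma=\bar u_1f+u_1h$, the Bogoliubov-de Gennes
equations are
\[
\omega f=\cH_1f+Nu_1(\sigma-\alpha X\sigma),\qquad
-\omega h=\cH_1h+N\bar u_1(\sigma-\alpha X\sigma).
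\]
At $N=0$ the eigenvalue $\omega=2$ is isolated and semisimple. Its seven-dimensional
eigenspace is
\[
(f,h)=(2\pi^{3/2})^{-1/2}e^{-r^2/2}\,(2\br\cdot S\br-\tr S,\ \zeta),
\]
where $S$ is a complex symmetric matrix and $\zeta\in\mathbb C$. By (\ref{limit}) and
$\Sigma\subset L^6$, the perturbation divided by $N$ converges in norm as an operator from
$\Sigma$ to $L^2$. First-order perturbation theory~\cite{Kato} therefore gives
$\omega=2-gN\lambda+o(N)$. Here $\lambda$ runs over the values at which the form
\[
\cF=\frac1g\int\left[(V_1-g\mu_1)(|f|^2+|h|^2)+g\lambda(|f|^2-|h|^2)
+|\sigma|^2-\alpha\bar\sigma X\sigma\right]d\br ,
\]
taken at $u=(\phi_\ba,\phi_\bb)$, is degenerate on this eigenspace. The integrals are
Gaussian moments. With $\bet=S\bar\ba-\frac12(\tr S)\bar\ba+\zeta\ba$, Wick's rule gives
\begin{align}
\label{form}
\cF={}&\Big(\tr M-\frac{\mu_1+\lambda}2\Big)|\zeta|^2
+\Big(\frac{1+\tr M}2-\mu_1+\lambda\Big)\tr\bar SS
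+\frac{\tr M}4|\tr S|^2+2\tr\bar SMS\nonumber\\
&-\re(\tr\bar S\,\tr MS)+|\bet|^2+|S\ba|^2
-\alpha\Big[\bar\bet\cdot X\bet+\frac{\ba\cdot\bar\bb}2\tr\bar SXSX
+\overline{S\bb}\cdot XS\bb\Big].
\end{align}
For $\alpha=1/2$ we have $\ba=(\sqrt3,i\sqrt2,0)/\sqrt5$, $M={\rm diag}(6,6,3)/10$, and
$\mu_1=27/10$. We choose the coordinates
\[
\zeta=\xi_1,\quad S_{xx}=\xi_2+\xi_3,\quad S_{yy}=\xi_2-\xi_3,\quad S_{zz}=2\xi_4,\quad
S_{xz}=\xi_5,\quad (S_{xy},S_{yz})=i\sqrt{3/2}\,(\xi_6,\xi_7).
\]
With $\Lambda=10\lambda$, the matrix of $10\cF$ is
\[
\begin{pmatrix}
\frac{19-\Lambda}2&0&8&-4&-3&9&-3\\
0&2\Lambda-7&5&-5&0&0&-3\\
8&5&2\Lambda+10&-6&-3&-3&0\\
-4&-5&-6&4\Lambda-23&-3&3&3\\
-3&0&-3&-3&2\Lambda-1&-3&3\\
9&0&-3&3&-3&3\Lambda+18&-9\\
-3&-3&0&3&3&-9&3\Lambda-9
\end{pmatrix}.
\]
As a check, it annihilates $(-6,3,3,0,-3,2,-2)^T$ at $\Lambda=0$. This vector is the
center-of-mass mode, whose frequency must be exactly $2$. The determinant equals
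\[
-9\Lambda\left(16\Lambda^6-332\Lambda^5+1348\Lambda^4+15085\Lambda^3
-135723\Lambda^2+314058\Lambda-151560\right).
\]
By Newton's identities the sum of the sixth powers of the roots is
$-438021.6\ldots<0$, so the roots cannot all be real. The complex pair is
$\Lambda\approx9.41\pm3.16\,i$, which gives (IV). Note that exactly odd initial data, such
as $u^\beta$, never excite even modes.

For weak inter-species coupling the resonance is harmless.

{\em (V) Let $n_1=n_2=1$ and $0<\beta<\pi/2$. If $\alpha$, $N$, and $\delta$ are small
enough, then every initial state with $\|u(0)-u^\beta\|_\Sigma\leq\delta$, with no symmetry
assumed, stays close to a pair of circular vortices at the angle $\beta$ for
$|t|\leq e^{N_*/N}$. During this time it precesses at the mean rate
$2\alpha gN\cos(\beta/2)\cos\beta\,[1+o(1)]$, as $\alpha,N,\delta\to0$.}

Indeed, let $Q_0(u_j)$ be the average of $\frac12\int\rho_j^2\,d\br$ over the linear flow, and put
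\[
J(u_j)=g^{-1}Q_0(u_j)-\|u_j\|_{L^2}^4+\tfrac12\lambda\langle u_j,(H-5)u_j\rangle .
\]
By (\ref{energy}) and (\ref{adiab}), $J(u_1)+J(u_2)$ changes only by $O(N+\alpha)$. Near a
normalized circular vortex $\phi_\ba$ we have $J=d_j^2/2+J_2(w_j)+o(\|w_j\|_\Sigma^2)$.
The only distinct levels coupled by the quadratic form $J_2$ are $3$ and $7$. On these two
levels it is given by (\ref{form}) with $\alpha=0$ and $\mu_1=2$. For
$S=\zeta_1\ba\ba^T$ this is $|\zeta+\zeta_1|^2+\lambda(|\zeta_1|^2-|\zeta|^2/2)$, with
determinant $\lambda(1-\lambda)/2$. The other five components of $S$ decouple and have the
eigenvalues $\lambda+1,\lambda,\lambda,\lambda,\lambda-\frac12$. On the level $5+2k$ with
$k\geq2$,
\[
J_2=(k\lambda-2)\|w_j\|_{L^2}^2+2g^{-1}\int|\phi_\ba w_j|^2d\br .
\]
The last term is positive definite on the finite-dimensional level $k=2$. Hence $J_2$ is
coercive in $\Sigma$ for $\lambda$ slightly below $1$, and each $u_j$ stays near a circular
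vortex. Conservation of $\bL$ keeps the angle near $\beta$. The increment of $\bL_1/N$
under $\Phi$ is analytic and vanishes if $\alpha=0$ or $N=0$. It is therefore $\alpha N$
times a continuous function of $(u,\alpha,N)$. Evaluating this function for circular
vortices at $N=0$ by means of (\ref{rate2}) gives the stated rate.

In summary, cross vortices with exactly orthogonal lines exist at every nonlinearity. In
the weakly nonlinear regime the precession excited by a sudden switch-on lasts forever:
inversion symmetry confines the atoms to the lowest odd level, and the conserved angular
momentum fixes the sign of the precession rate. The nutation is a periodic deformation of
the cores, and both periods follow without fitting parameters. We have not computed the
thresholds for $N$ in (II)--(V), so we do not claim that these statements reach the values
$N\geq10$ used in the above comparison. Whether the instability (IV) of the stationary
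state extends to the precessing orbits at $\alpha=1/2$ remains open.

\end{document}
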